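\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Octahedral norms and slices]{A short proof of the duality between octahedral norms and convex combinations of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the norm of a Banach space is octahedral exactly when all convex combinations of $w^*$-slices of the dual unit ball have diameter $2$. The harder implication is reduced to one inequality, which turns a failure of octahedrality into an explicit average of $w^*$-slices lying in a ball of radius less than $1$. We also show that the number of slices needed cannot be bounded in terms of the dimension of the subspace on which octahedrality fails.
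\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is said to have an octahedral norm when, given a finite-dimensional subspace $Y\subseteq X$ and $\varepsilon>0$, some unit vector $x\in X$ satisfies
\begin{equation}\label{oct}
\Vert y+\lambda x\Vert\geq(1-\varepsilon)(\Vert y\Vert+\vert\lambda\vert)\qquad(y\in Y,\ \lambda\in\mathbb R).
\end{equation}

These norms go back to the work of Godefroy and Maurey on spaces containing $\ell_1$ (see \cite{G}). Deville \cite[Proposition 3]{D} showed that octahedrality forces all convex combinations of $w^*$-slices of the dual ball to have diameter $2$, and he left the converse open. The equivalence is stated without proof in \cite[p.~12]{G}. It was proved by Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite[Theorem 2.1]{BLR} and by Haller, Langemets and P\~oldvere \cite[Proposition 2.4 and Theorem 3.5]{HLP}. The proof of the converse in \cite{HLP} is the simplest earlier one that we know.

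Our purpose is to give, in Theorem \ref{main}, a simpler proof. Both earlier arguments construct the vector $x$ from two almost diametral points of an average of slices, and then verify \eqref{oct} in several stages. We instead use the failure of \eqref{oct} as an upper bound for $x$ on a whole slice. No functional has to be selected, and neither a reformulation of octahedrality nor a distinction of cases is needed. Remark \ref{compare} says precisely what is removed and what is borrowed.

The proof applies unchanged to any norming subset of the dual ball (Corollary \ref{norming}). Its only tool beyond the duality formula for the norm is a finite net in the unit sphere of $Y$. In Proposition \ref{example} we show that no number of slices depending only on $\dim Y$ can do the work of that net.

Let us fix the notation. Banach spaces are real and nonzero, and $B_X$ and $S_X$ denote the closed unit ball and the unit sphere of $X$. The $w^*$-slices of $B_{X^*}$ are the sets
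$$S(y,\alpha)=\{f\in B_{X^*}:f(y)>1-\alpha\}\qquad(y\in S_X,\ 0<\alpha<1).$$
A convex combination of them is a set $\sum_{i=1}^n\lambda_iS(y_i,\alpha_i)$ with $\lambda_i\geq0$ and $\sum_{i=1}^n\lambda_i=1$. We take for granted only the compactness of finite-dimensional spheres and the formula
\begin{equation}\label{norm}
\Vert z\Vert=\sup\{f(z):f\in B_{X^*}\}\qquad(z\in X).
\end{equation}

\section{Main results}

The first implication below is Deville's, and we prove it by the usual argument, as in \cite{BLR}. The simplification lies in the second.

\begin{theorem}\label{main}
For a Banach space $X$, the following assertions are equivalent:
\begin{enumerate}
\item[i)] $X$ has an octahedral norm.
\item[ii)] All convex combinations of $w^*$-slices of $B_{X^*}$ have diameter $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
i)$\Rightarrow$ii) Let $C=\sum_{i=1}^n\lambda_iS(y_i,\alpha_i)$ and $0<\varepsilon<\min_i\alpha_i$. Octahedrality, applied to the span of the $y_i$ and to $\varepsilon/3$, gives $x\in S_X$ with $\Vert y_i\pm x\Vert>2-\varepsilon$ for all $i$. By \eqref{norm} there are $f_i,g_i\in B_{X^*}$ with
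$$f_i(y_i)+f_i(x)>2-\varepsilon,\qquad g_i(y_i)+g_i(-x)>2-\varepsilon.$$
None of the four summands exceeds $1$, so each exceeds $1-\varepsilon$. Hence $f_i,g_i\in S(y_i,\alpha_i)$ and
$$2\geq\diam C\geq\sum_{i=1}^n\lambda_i(f_i-g_i)(x)>2-2\varepsilon.$$
Letting $\varepsilon\to0$ gives $\diam C=2$.

\medskip

ii)$\Rightarrow$i) Suppose that, for some $Y$ and $\varepsilon$, no $x\in S_X$ satisfies \eqref{oct}. Then $Y\neq\{0\}$ and $\varepsilon<1$. Let $y_1,\ldots,y_n\in S_Y$ be an $\varepsilon/2$-net of $S_Y$. We claim that
\begin{equation}\label{small}
C:=\frac1n\sum_{i=1}^nS(y_i,\varepsilon/2)\subseteq\Bigl(1-\frac{\varepsilon}{n}\Bigr)B_{X^*},
\end{equation}
so that $\diam C<2$.

Fix $x\in S_X$. Then \eqref{oct} fails for some $y\in Y$ and $\lambda$, both necessarily nonzero. Replacing $y$ by $y/\lambda$, we may assume that $\lambda=1$. Take $y_j$ within $\varepsilon/2$ of $y/\Vert y\Vert$. Every $f\in S(y_j,\varepsilon/2)$ has $f(y/\Vert y\Vert)>1-\varepsilon$, and therefore
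\begin{equation}\label{key}
f(x)\leq\Vert y+x\Vert-f(y)<(1-\varepsilon)(\Vert y\Vert+1)-(1-\varepsilon)\Vert y\Vert=1-\varepsilon.
\end{equation}
On the other $n-1$ slices we have $f(x)\leq1$. Thus $g(x)<1-\varepsilon/n$ for all $g\in C$. As $x\in S_X$ was arbitrary, \eqref{small} follows.
\end{proof}

\begin{remark}\label{compare}
The proofs of ii)$\Rightarrow$i) in \cite{BLR} and \cite{HLP} begin in the same way. They select $2n$ functionals whose two averages are almost at distance $2$, select a vector almost norming the difference, and extract estimates for the individual functionals. Then \cite{BLR}, working with three auxiliary tolerances, proves \eqref{oct} on the rays through a net, separately for each sign of $\lambda$, and extends it to $Y$ by perturbation. The proof in \cite{HLP} instead obtains $\Vert y_i+x\Vert\geq2-\varepsilon$, passes to $\Vert y_i+tx\Vert$ for all $t>0$ by a separate convexity estimate, and then passes to $Y$ by a net.

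The proof above keeps only the net and the average. The selections, the auxiliary tolerances, the sign cases and the convexity estimate are all replaced by \eqref{key}, because for each $x$ only one pair $(y,\lambda)$ has to be considered.

The ingredients themselves are not new. Averaging slices over a net is the idea of \cite{BLR}, and our argument is a contrapositive use of that set. The bound $f(x)\leq\Vert y+x\Vert-f(y)$ is the one behind \v{S}mulyan's differentiability test and the dual descriptions of rough norms (see \cite[Chapter I]{DGZ} and \cite{D}). A negated octahedrality condition is combined with a net in \cite[Section 3]{HL}, to obtain coverings by balls. Finally, it is known from \cite[Section 3]{LMR} that, when ii) fails, some convex combination of $w^*$-slices lies in $rB_{X^*}$ with $r<1$. Formula \eqref{small} gives such a combination and its radius in terms of $Y$ and $\varepsilon$.
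\end{remark}

The proof of Theorem \ref{main} uses no property of the set $B_{X^*}$ other than \eqref{norm}. We may therefore repeat it word for word with a smaller set.

\begin{corollary}\label{norming}
Let $K\subseteq B_{X^*}$ satisfy $\Vert z\Vert=\sup_{f\in K}f(z)$ for all $z\in X$. Then $X$ has an octahedral norm if, and only if, all convex combinations of sets of the form $K\cap S(y,\alpha)$ have diameter $2$.
\end{corollary}

For a dual space $X=Z^*$ and $K=B_Z$, this says that $Z^*$ has an octahedral norm exactly when all convex combinations of slices of $B_Z$ have diameter $2$. This is \cite[Corollary 2.2]{BLR}, obtained here without Goldstine's theorem.

We end with an example, which plays no part in the proof of Theorem \ref{main}. One might hope to dispense with the net as well, using for instance only slices determined by a basis of $Y$. This is impossible even when $\dim Y=2$. That combinations of two slices do not suffice to test the diameter of all convex combinations was recently shown by Haller \cite[Section 3]{H}, with an absolute sum of three copies of $c_0$.

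\begin{proposition}\label{example}
For every $n\in\mathbb N$ there is a Banach space $X$ such that:
\begin{enumerate}
\item[a)] All convex combinations of at most $n$ $w^*$-slices of $B_{X^*}$ have diameter $2$.
\item[b)] For some two-dimensional subspace $Y$ and some $\varepsilon>0$, no $x\in S_X$ satisfies \eqref{oct}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=n+1$. Take pairwise nonproportional unit vectors $u_1,\ldots,u_m$ in the Euclidean plane, and let $c=\max_{j\neq k}\vert\langle u_j,u_k\rangle\vert<1$. For $x=(v,z_1,\ldots,z_m)$ in $X=\mathbb R^2\times(\ell_1)^m$ define the seminorms
$$p_0(x)=\sum_{k=1}^m\Vert z_k\Vert_1,\qquad p_j(x)=\vert\langle v,u_j\rangle\vert+\sum_{k\neq j}\Vert z_k\Vert_1\quad(1\leq j\leq m).$$
Since the $u_j$ span the plane, $\Vert x\Vert=\max_{0\leq j\leq m}p_j(x)$ is a norm equivalent to the product norm.

a) Let $y_1,\ldots,y_n\in S_X$. Choose indices $j(i)$ with $p_{j(i)}(y_i)=1$, and then $k\in\{1,\ldots,m\}$ different from all of them. Let $x_N\in S_X$ have the $N$-th unit vector $e_N$ of $\ell_1$ as its component $z_k$, and all other components zero. Since $\Vert w\pm e_N\Vert_1\to\Vert w\Vert_1+1$ for every $w\in\ell_1$, we have $p_{j(i)}(y_i\pm x_N)\to2$, and so $\Vert y_i\pm x_N\Vert\to2$ for each $i$. This is all that the proof of i)$\Rightarrow$ii) requires for slices determined by $y_1,\ldots,y_n$.

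b) Let $Y=\mathbb R^2\times\{0\}$ and $x=(v,z_1,\ldots,z_m)\in S_X$. Choose $j$ with $\Vert z_j\Vert_1$ largest. As $p_0(x)\leq1$, we have $\sum_{k\neq j}\Vert z_k\Vert_1\leq1-1/m$. Choose $\sigma=\pm1$ with $\sigma\langle v,u_j\rangle\leq0$, and put $y=(\sigma u_j,0,\ldots,0)\in S_Y$. Since $\vert\langle v,u_j\rangle\vert\leq1$, we get $\vert\langle\sigma u_j+v,u_j\rangle\vert\leq1$, and hence $p_j(y+x)\leq2-1/m$. For $l\neq j$ we have $p_l(y+x)\leq p_l(y)+p_l(x)\leq c+1$. Therefore
$$\Vert y+x\Vert\leq\max\{2-1/m,\ 1+c\}<2.$$
This bound does not depend on $x$, so b) holds for all small enough $\varepsilon$.
\end{proof}

\end{document}
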